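\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Con}{\mathsf{Con}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{The natural well-ordering problem has no invariant solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ordinal analysis relies on two informal notions: natural ordinal notation systems and natural theories. Natural notation systems for the same ordinal turn out to be recursively isomorphic, and natural theories turn out to be well-ordered by consistency strength. We prove that neither phenomenon can be captured by a definition that relativizes invariantly and reaches arbitrarily large ordinals. Suppose that a universally Baire criterion selects, for each oracle $x$, some $x$-recursive well-orderings with types cofinal in $\omega_1^x$, and that the selection is unaffected by finite changes to $x$. Then for some $x$ it selects infinitely many well-orderings of one type, none of which embeds into another by a map recursive in a prescribed iterate of the jump of $x$. Likewise, no such criterion selects theories whose consistency strengths are ordered as their proof-theoretic ordinals are, and every invariant subrecursive hierarchy collapses at some oracle. For a single ordinal we find the exact threshold: it has an invariant canonical notation if and only if it is recursive.
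\end{abstract}

\maketitle

\section{Introduction}

Proof theorists use the word ``natural'' in two places where they would prefer a definition. The first concerns \emph{ordinal notations}. Every true $\Pi^0_1$ sentence can be proved by iterating consistency along some presentation of $\omega+1$ \cite{turing}, or by induction along some presentation of $\omega$ \cite{kreisel68}. Natural presentations do not behave in this way, and natural presentations of the same ordinal turn out to be recursively isomorphic. The task of saying what distinguishes them is the \emph{natural well-ordering problem} \cite{kreisel76,bug,bp}. The second concerns \emph{theories}. Consistency strength is neither linear nor well-founded. Yet it appears to pre-well-order the natural theories, in agreement with their proof-theoretic ordinals; see \cite{hierarchy}, and \cite{hamkins} for a dissenting view.

There are two ways to respond. One is to coarsen the comparisons. Pakhomov and Walsh \cite{pw} reduce $\omega$-model reflection to syntactic reflection iterated along arbitrary countable well-orderings, and they show that the iterates depend only on order types \emph{modulo true $\Sigma^1_1$ sentences}. Walsh \cite{characterizations} proved that, modulo these sentences, inclusion of $\Pi^1_1$ theorems agrees with the ordering by proof-theoretic ordinals. The price is that consistency strength disappears, since true consistency statements are themselves true $\Sigma^1_1$ sentences.

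The other response is to keep the fine comparisons and narrow the class of objects. This has succeeded in bounded ranges. Automatic presentations are canonical, but they exist only below $\omega^\omega$; see Beklemishev and Pakhomov \cite{bp}. Pakhomov and Lazar \cite{pl} use syntactic and $\omega$-model reflection to generate theories that are pre-well-ordered by consistency strength, up to the Bachmann--Howard ordinal. There are also unbounded classes, given by paths through Kleene's $\mathcal O$ \cite{fs} or by Harrison orderings \cite{harrison}. These depend on arbitrary choices of coding, and Taranovsky \cite{taranovsky} has asked whether there is a canonical alternative.

In this paper we show that no such class is both unbounded and independent of coding. We make ``independent of coding'' precise by relativization, as in Martin's conjecture and Sacks's question about degree-invariant solutions to Post's problem \cite{mss}. A \emph{criterion} assigns to each oracle $x$ a class $N_x$ of $x$-recursive well-orderings, or of $x$-recursively axiomatized theories, whose members we call \emph{natural at $x$}. We consider three conditions on it.
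\begin{itemize}
\item It is \emph{invariant} if changing finitely many bits of $x$ does not change $N_x$. This is much weaker than Turing invariance. It holds for any definition that speaks of the $x$-recursive sets rather than of their indices.
\item It is \emph{cofinal at $x$} if the order types, or the proof-theoretic ordinals, of the members of $N_x$ are cofinal in $\omega_1^x$, the least ordinal not recursive in $x$.
\item It is definable, in the generous sense of being \emph{universally Baire}. All $\mathbf\Sigma^1_1$ and $\mathbf\Pi^1_1$ criteria qualify. If there is a proper class of Woodin cardinals, so do all criteria in $L(\mathbb R)$.
\end{itemize}

Our first theorem says that such a criterion cannot make notations unique, even up to mutual embeddability.

\begin{theorem}\label{intro-orders}
Let $N$ be an invariant universally Baire criterion for well-orderings that is cofinal on a Turing cone, and let $\zeta$ be a countable ordinal. Then every cone contains an $x$ such that $N_x$ contains infinitely many well-orderings of the same type, none of which has an $x^{(\zeta)}$-recursive embedding into another.
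\end{theorem}

The second says that it cannot account for the well-ordering of natural theories. We write $|T|$ for the proof-theoretic ordinal of $T$.

\begin{theorem}\label{intro-theories}
Let $N$ be an invariant universally Baire criterion for $\Pi^1_1$-sound extensions of $\ACA$ that is cofinal on a cone. Then neither of the following holds on a cone.
\begin{enumerate}
\item If $T$ and $U$ are natural and $|T|<|U|$, then $T$ has strictly lower consistency strength than $U$.
\item Consistency strength pre-well-orders the natural theories, and equiconsistent natural theories have the same proof-theoretic ordinal.
\end{enumerate}
\end{theorem}

Both follow from one result, Theorem \ref{main}, which applies to every Borel way of comparing natural objects. It has two further consequences. First, the oracle for $\Sigma^1_1$ truths in \cite{pw,characterizations} cannot be replaced by an oracle for Borel facts, even after passing to an invariant cofinal class of theories (Corollary \ref{oracle}). Second, every invariant hierarchy that stays inside one level of the hyperarithmetical hierarchy collapses at some oracle (Corollary \ref{collapse}). Thus the dependence of subrecursive hierarchies on notations \cite{feferman62} cannot be removed by an invariant choice of notations.

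For a single ordinal we can say exactly where canonical notations end. Here the only definability assumption is the Baire property.

\begin{theorem}\label{intro-threshold}
For a countable ordinal $\beta$, the following are equivalent.
\begin{enumerate}
\item There is an invariant Baire measurable criterion that selects, at every $x$ with $\beta<\omega_1^x$, a presentation of $\beta$ that is unique up to $x$-arithmetical isomorphism.
\item $\beta$ is recursive.
\end{enumerate}
\end{theorem}

The natural well-ordering problem is informal, and what we settle is its invariant form. The results do not exclude a definition that fails to relativize, and they are compatible with the existence of natural notations for any particular theory. Some condition beyond definability is needed, since a fixed Harrison ordering gives a definable solution for the empty oracle. For the empty oracle we prove a simpler result, in which effectiveness takes the place of invariance (Proposition \ref{effective}).

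The use of Martin's conjecture as a model for questions about natural theories is due to Montalb\'an and Walsh \cite{mw,hierarchy}. Our main tool is Steel's forcing with tagged trees and its retagging lemma \cite{steel}. Harrington \cite{harrington} and Stern \cite{stern} proved that there are no definable uncountable sequences of Borel sets of bounded rank, under suitable hypotheses. There are related theorems on chains in Borel orders \cite{hs,kanovei}, and our counting argument belongs to this tradition. Those theorems do not apply directly here. Each oracle sees only a countable chain, and such chains can be chosen in a $\Pi^1_1$ way, so the obstruction must come from invariance. The new step uses invariance to produce many natural objects over a \emph{single} generic oracle, supported on disjoint parts of the tree. Retagging then shows that a Borel relation cannot detect which of them has the larger ordinal.

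The paper is organized as follows. In \S\ref{prelim} we define criteria for well-orderings and theories. In \S\ref{trees} we review tagged trees and convert their symmetries into finite changes of an oracle. In \S\ref{antichains} we prove Theorem \ref{main}, and in \S\ref{applications} we derive Theorems \ref{intro-orders} and \ref{intro-theories} and the corollaries. In \S\ref{threshold} we prove Theorem \ref{intro-threshold}. In \S\ref{hypotheses} we show that the hypotheses are needed and treat the empty oracle.

\section{Preliminaries}\label{prelim}

In this section we set up one framework for both well-orderings and theories. We work in $\mathsf{ZFC}$ and use standard hyperarithmetical theory \cite{sacks}. Reals are subsets of $\omega$, and the \emph{cone above $z$} is $\{x: x\geq_T z\}$. When a countable ordinal $\zeta$ is given, we fix a presentation of it, so that the iterated jump $x\mapsto x^{(\zeta)}$ is a Borel map.

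\subsection{Names and criteria}

We write $\sd$ for symmetric difference. The letters $s$ and $t$ range over finite subsets of $\omega$.

\begin{definition}
A \emph{naming system} is an arithmetical map $(i,x)\mapsto L_i^x$, where $i\in\omega$ and $L^x_i$ is an $x$-recursive binary relation on an $x$-recursive subset of $\omega$. A \emph{name} is a pair $e=(i,t)$, and $I$ is the set of names. We put
$$L^x_{(i,t)}=L_i^{x\sd t}\qquad\text{and}\qquad (i,t)^s=(i,t\sd s).$$
When $L^x_e$ is a well-ordering, its type $|e|_x$ is the \emph{rank} of $e$ at $x$.
\end{definition}

Thus $L^x_{e^s}=L_e^{x\sd s}$. That is, $e^s$ names over $x$ what $e$ names over $x\sd s$.

\begin{definition}
A \emph{criterion} is a set $N\subseteq 2^\omega\times I$ such that $L^x_e$ is a well-ordering whenever $e\in N_x$. It is \emph{cofinal at $x$} if $\sup\{|e|_x:e\in N_x\}=\omega_1^x$. It is \emph{invariant} if, for all $x$, $e$ and $s$,
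$$e\in N_{x\sd s}\iff e^s\in N_x.$$
A \emph{comparison} is a Borel set $R\subseteq 2^\omega\times I\times I$. It is \emph{invariant} if $R_{x\sd s}(d,e)$ is always equivalent to $R_x(d^s,e^s)$.
\end{definition}

For well-orderings we let $L^x_i$ be the relation computed from $x$ by the $i$th program, or the empty relation if that program is not total. Suppose that each $x$ is assigned a class of $x$-recursive well-orderings, and that the class is unchanged by finite changes to $x$. Then the names of its members form an invariant criterion.

\subsection{Theories}\label{theories}

Following \cite{pw}, we pass a set to a theory by means of a constant. Add one set constant $C$ to the language of second-order arithmetic. Let $B_x$ be $\ACA$ together with the axioms $n\in C$ for $n\in x$ and $n\notin C$ for $n\notin x$. Let $T^x_i$ be $B_x$ together with the sentences that the $i$th program enumerates from $x$.

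We write $\varphi(C\sd t)$ for the result of replacing $C$ in $\varphi$ by the quantifier-free definition of $C\sd t$. Let $T^x_{(i,t)}$ be the result of applying this substitution to $T_i^{x\sd t}$. It is a notational variant of $T_i^{x\sd t}$ and proves the axioms of $B_x$.

A theory is \emph{$\Pi^1_1$-sound} at $x$ if its $\Pi^1_1$ theorems are true when $C$ denotes $x$. Its \emph{proof-theoretic ordinal} is then the supremum of the types of the relations, primitive recursive in $C$, that it proves to be well-orderings. Let $L^x_i$ be the ordered sum of these relations for $T^x_i$, in the order in which their proofs are enumerated. Provable well-orderings are closed under finite sums. So, for $\Pi^1_1$-sound theories,
$$|e|_x=|T^x_e|.$$
A \emph{criterion for theories} is a criterion for this naming system that selects only $\Pi^1_1$-sound theories.

Let $\Con_i(X)$ be the usual formula saying that $T_i^X$ is consistent, and let $\Con_{(i,t)}$ be the sentence $\Con_i(C\sd t)$. Consistency strength at $x$ is defined by
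$$d\leq_{\Con} e\iff B_x\vdash \Con_e\to\Con_d,$$
and $<_{\Con}$ is its strict part. Both are comparisons. They are invariant, because $B_{x\sd s}\vdash\varphi(C)$ if and only if $B_x\vdash\varphi(C\sd s)$.

\subsection{Definability}

We use the following characterization from \cite{fmw}. A set $A$ of reals is \emph{universally Baire} if and only if, for every partial order $\PP$, there are trees $T$ and $U$ that project to $A$ and to its complement, and whose projections still cover the reals in every $\PP$-generic extension. These sets form a $\sigma$-algebra that contains the $\mathbf\Sigma^1_1$ sets and is closed under continuous preimages. If there is a proper class of Woodin cardinals, it contains every set of reals in $L(\mathbb R)$; see \cite{larson}.

We call a set \emph{Baire measurable} if its preimage under every Borel map from a Polish space has the Baire property. Universally Baire sets are Baire measurable.

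\section{Tagged trees and finite changes}\label{trees}

We now construct the oracles used in the proofs. The first two subsections present Steel's forcing \cite{steel} in the form that we need. The third connects it with invariance.

\subsection{Forcing with tagged trees}

Let $\alpha$ be an infinite ordinal. Place a symbol $\infty$ above all ordinals, and declare that $\infty>\infty$. A \emph{partial tagging} is a map $p$ from a nonempty subtree of $\omega^{<\omega}$ to $\alpha\cup\{\infty\}$ such that the root has tag $\infty$, and $p(\nu)>p(\mu)$ whenever $\mu$ is a child of $\nu$. The finite partial taggings are the \emph{conditions}, and they form the partial order $\PP_\alpha$. A \emph{tagging} is a partial tagging $h$ whose domain $y_h$ contains all children of each node with a nonzero tag.

Suppose that $\alpha$ is countable. If we give the nodes outside $y_h$ a dummy value, the taggings form a closed subset $X_\alpha$ of a countable power of a countable discrete space. So $X_\alpha$ is Polish, and the nonempty sets $[p]=\{h:h\supseteq p\}$ form a base. We say that a statement holds for \emph{generic} $h$ if it holds on a comeager set. We write $p\Vdash A$ if $A$ is comeager in $[p]$. For sets with the Baire property we have the usual rules:
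\begin{itemize}
\item $p\Vdash\bigcap_n A_n$ if and only if $p\Vdash A_n$ for all $n$.
\item $p$ forces the complement of $A$ if and only if no $q\supseteq p$ forces $A$.
\item For generic $h$, we have $h\in A$ if and only if some $p\subseteq h$ forces $A$.
\end{itemize}

Let $S=\bigcup_n S_n$ be the group of permutations of $\omega$ that move finitely many points. It acts on nodes by fixing the root and sending $\langle n\rangle^\frown\nu$ to $\langle\sigma(n)\rangle^\frown\nu$. Hence it acts on conditions, and it acts on $X_\alpha$ by homeomorphisms. The \emph{support} of $p$ is $\{n:\langle n\rangle\in\dom p\}$. The union of two conditions with disjoint supports is a condition.

\begin{lemma}\label{generic}
For generic $h\in X_\alpha$ the following hold.
\begin{enumerate}
\item $\omega_1^{y_h}\geq\alpha$.
\item For every sequence of conditions $p_0,p_1,\ldots$ there are $\sigma_0,\sigma_1,\ldots\in S$ such that the conditions $\sigma_kp_k$ are contained in $h$ and have pairwise disjoint supports.
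\end{enumerate}
\end{lemma}

\begin{proof}
By density, each node has children with all smaller ordinal tags. By induction, the subtree above a node with tag $\beta<\alpha$ has rank $\beta$. Every $\beta<\alpha$ is the tag of a child of the root, so (1) follows.

For each condition $p$ and each $n$, consider the taggings that contain some $\sigma p$ whose support lies above $n$. They form a dense open set. A generic $h$ lies in all of these countably many sets, so the $\sigma_k$ in (2) can be chosen one after another.
\end{proof}

\subsection{Retagging}

Let $p\in\PP_\alpha$, $p'\in\PP_{\alpha'}$ and $\xi\geq1$. We write $p\sim_\xi p'$ if the two conditions have the same domain and, for every node $\nu$ in it,
$$\min(p(\nu),\omega\xi)=\min(p'(\nu),\omega\xi).$$
For countable $\xi$ this relation has countably many classes.

\begin{lemma}[Steel]\label{retag}
Suppose that $\alpha,\alpha'\geq\omega(\xi+1)$ and $p\sim_{\xi+1}p'$. For every $q\supseteq p$ in $\PP_\alpha$ there is $q'\supseteq p'$ in $\PP_{\alpha'}$ with $q\sim_\xi q'$.
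\end{lemma}

\begin{proof}
Let $q'$ agree with $p'$ on $\dom p$, and call the other nodes of $\dom q$ new. If $\mu$ is new and $q(\mu)<\omega\xi$, put $q'(\mu)=q(\mu)$. For the remaining new $\mu$, let $k(\mu)$ be the largest $k$ such that some extension of $\mu$ by $k$ entries has $q$-tag at least $\omega\xi$. Put $q'(\mu)=\omega\xi+k(\mu)$. Then for every new $\mu$ we have $q'(\mu)\leq q(\mu)$ and $q'(\mu)<\omega(\xi+1)$.

We check that $q'(\nu)>q'(\mu)$ when $\mu$ is a new child of $\nu$. If $q(\nu)<\omega\xi$, neither tag has changed. If $\nu$ is new and $q(\nu)\geq\omega\xi$, then either $q'(\mu)<\omega\xi$ or $k(\mu)<k(\nu)$. If $\nu$ is old, then $q'(\nu)$ is either equal to the ordinal $q(\nu)$ or at least $\omega(\xi+1)$, and one of the two bounds above applies. So $q'$ is a condition, and $q\sim_\xi q'$ by construction.
\end{proof}

\begin{definition}
A Borel set $E$ of subsets of $\omega^{<\omega}$ \emph{has level $\xi$} if, for all countable $\alpha,\alpha'\geq\omega\xi$ and all $p\in\PP_\alpha$ and $p'\in\PP_{\alpha'}$ with $p\sim_\xi p'$,
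$$p\Vdash y_h\in E\iff p'\Vdash y_h\in E.$$
\end{definition}

A set of level $\xi$ also has every larger level.

\begin{lemma}\label{level}
Any countable family of Borel sets has a common countable level. A uniformly $\Delta^1_1(z)$ family has a common level below $\omega_1^z$.
\end{lemma}

\begin{proof}
A condition $p$ forces $\nu\in y_h$ exactly when $\nu\in\dom p$ or the parent of $\nu$ has a nonzero tag in $p$. Indeed, in all other cases some extension of $p$ gives the tag $0$ to a proper initial segment of $\nu$. So $\{y:\nu\in y\}$ has level $1$.

By the first rule for forcing, a countable intersection has as a level the supremum of the levels of its terms. By the second rule and Lemma \ref{retag}, the complement of a set of level $\xi$ has level $\xi+1$. This proves the first claim. The second follows because the Borel ranks in a uniformly $\Delta^1_1(z)$ family are bounded below $\omega_1^z$.
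\end{proof}

\subsection{From permutations to finite changes}

A permutation in $S$ moves infinitely many nodes of a tree. The next lemma codes trees so that it changes only finitely many bits. It is an effective instance of the familiar reduction of hyperfinite equivalence relations to eventual equality \cite{djk}.

\begin{lemma}\label{coding}
There is an arithmetical map $f$ from subsets of $\omega^{<\omega}$ to reals such that $y\leq_T f(y)$, and such that $f(y)\sd f(\sigma y)$ is finite for all $\sigma\in S$.
\end{lemma}

\begin{proof}
The $n$th column of $y$ is $\{\nu:\langle n\rangle^\frown\nu\in y\}$, which we regard as a binary sequence. Let $y^{[n]}$ be the result of sorting the first $n$ columns of $y$ lexicographically. For $n\geq1$, let $g_n$ be the first element of $S_n$, in a fixed enumeration, with $g_ny^{[n]}=y^{[n-1]}$. The real $f(y)$ consists of consecutive blocks whose lengths do not depend on $y$. The $n$th block records $g_n$ and the first $n$ bits of each of the first $n$ columns of $y^{[n]}$.

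Since $y=g_1\cdots g_ny^{[n]}$, the first $n$ blocks determine the first $n$ bits of the first $n$ columns of $y$. So $y\leq_Tf(y)$. If $\sigma\in S_k$, then $(\sigma y)^{[n]}=y^{[n]}$ for all $n\geq k$. Hence $f(y)$ and $f(\sigma y)$ agree after the $k$th block.
\end{proof}

Given a real $z$, we associate with $y$ the oracle
$$x(y)=f(y)\oplus z.$$
In statements about a tagging $h$, the letter $x$ will mean $x(y_h)$. For a name $e$ and $\sigma\in S$, put
$$e_\sigma=e^s,\qquad\text{where } s=x(y)\sd x(\sigma^{-1}y).$$
The name $e_\sigma$ depends on $y$, and it does so arithmetically in $y\oplus z$.

When $R_x$ is well-founded on $N_x$, the \emph{height} of $e\in N_x$ is the least ordinal above the heights of all $d\in N_x$ with $R_x(d,e)$.

\begin{lemma}\label{transfer}
Let $N$ be invariant. If $p$ forces that $e$ is natural of rank $\beta$, then $\sigma p$ forces that $e_\sigma$ is natural of rank $\beta$. The same transfer holds for statements about the relation $L^x_e$. If $R$ is an invariant comparison, it also holds for the height of $e$.
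\end{lemma}

\begin{proof}
The map $h\mapsto\sigma^{-1}h$ is a homeomorphism from $[\sigma p]$ onto $[p]$. With $s$ as above we have $x(\sigma^{-1}y)=x(y)\sd s$. So $d\mapsto d^s$ is a bijection from $N_{x(\sigma^{-1}y)}$ onto $N_{x(y)}$ that sends $e$ to $e_\sigma$. It preserves the relations named, and it preserves $R$ when $R$ is invariant.
\end{proof}

\section{Antichains in invariant criteria}\label{antichains}

This section contains the central argument. We first choose an ordinal $\alpha$ that behaves as if it were uncountable, as far as a given criterion can tell. We then combine the pigeonhole principle at $\alpha$ with the lemmas of \S\ref{trees}.

\subsection{Choosing the ordinal}

The second part of the next lemma is a form of Steel's theorem that his forcing preserves admissibility.

\begin{lemma}\label{model}
Let $N$ be a universally Baire criterion, $R$ a comparison, $z$ a real and $\xi$ a countable ordinal. There is a countable transitive model $M$ of $\mathsf{ZFC}$ without the power set axiom, with $\alpha=\omega_1^M>\omega\xi$, such that the following hold.
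\begin{enumerate}
\item The statements ``$e\in N_x$,'' ``$|e|_x=\beta$'' and ``$e$ has height $\gamma$'' define subsets of $X_\alpha$ with the Baire property. The forcing relation for them is definable in $M$, and for generic $h$ all ranks and heights are ordinals of $M$.
\item For generic $h\in X_\alpha$ we have $\omega_1^x=\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\beta<\omega_1$, let $D(i,n,\beta)$ be the set of $y$ such that the $i$th program computes from $x(y)$ a linear ordering in which the predecessors of $n$ have type $\beta$. This set is Borel. Let $\eta(\beta)$ be a countable level for the complements of all the sets $D(i,n,\beta)$, where $i,n\in\omega$.

Let $T$ and $U$ be trees witnessing that $N$ is universally Baire with respect to $\PP_{\omega_1}$. Take a countable elementary submodel of a large $H_\theta$ containing $T$, $U$, $z$, $\xi$, $\eta$ and a Borel code for $R$. Let $M$ be its transitive collapse and let $\alpha=\omega_1^M$. Then $\PP_{\omega_1}$ collapses to $\PP_\alpha$, and $\eta$ collapses to its restriction to $\alpha$, which maps $\alpha$ into $\alpha$.

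The $M$-generic filters on $\PP_\alpha$ correspond to a comeager set of taggings $h$. For such $h$ we have $x\in M[h]$. In $M[h]$, each pair $(x,e)$ lies in the projection of one of the two collapsed trees. The inverse of the collapse turns a witnessing branch into a branch of $T$ or of $U$. So the collapse of $T$ defines the true $N_x$ in $M[h]$. The relation $R_x$, the ranks and the heights are absolute between $M[h]$ and the universe. For absolute statements, forcing in $M$ agrees with forcing in the sense of category. This proves (1), and the same reasoning applies to the statements $y_h\in D(i,n,\beta)$.

We turn to (2). Lemmas \ref{generic} and \ref{coding} give $\omega_1^x\geq\alpha$ for generic $h$. Suppose that $\omega_1^x>\alpha$ on a nonmeager set. Then some $p$ forces, for some $i$, that the $i$th program computes from $x$ a well-ordering of $\omega$ of type $\alpha$. For $q\supseteq p$ and $n\in\omega$, let $b(q,n)$ be the least $\beta<\alpha$ such that some extension of $q$ forces $y_h\in D(i,n,\beta)$.

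The function $b$ belongs to $M$, where $\alpha$ is regular and uncountable. So there is an infinite $\delta<\alpha$ with $p\in\PP_\delta$ such that
$$b(q,n)<\delta\quad\text{and}\quad\omega\cdot\eta(b(q,n))\leq\delta$$
for all $n$ and all $q\supseteq p$ in $\PP_\delta$. Some $q\supseteq p$ in $\PP_\alpha$ forces $y_h\in D(i,n,\delta)$ for some $n$. Let $q^*$ be the result of changing all tags of $q$ that are at least $\delta$ to $\infty$. Then $q^*\in\PP_\delta$ and $q^*\supseteq p$. Put $\beta=b(q^*,n)$. Since $\beta<\delta$, the condition $q$ forces $y_h\notin D(i,n,\beta)$. Since $q\sim_{\eta(\beta)}q^*$, so does $q^*$. This contradicts the definition of $\beta$.
\end{proof}

\subsection{The main theorem}

An \emph{$R_x$-antichain} is a set $A$ of names such that $R_x(d,e)$ fails for all distinct $d,e\in A$.

\begin{theorem}\label{main}
Let $N$ be an invariant universally Baire criterion that is cofinal at every $x\geq_Tz$. Let $R$ be a comparison that satisfies one of the following.
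\begin{enumerate}
\item[(a)] For all $x\geq_Tz$ and $d,e\in N_x$, if $R_x(d,e)$ then $|d|_x\leq|e|_x$.
\item[(b)] $R$ is invariant, and $R_x$ is well-founded on $N_x$ for all $x\geq_Tz$.
\end{enumerate}
Then there are $x\geq_Tz$ and an $R_x$-antichain $A\subseteq N_x$ whose ranks are cofinal in $\omega_1^x$. Moreover, each rank that occurs in $A$ occurs infinitely often.
\end{theorem}

\begin{proof}
By Lemma \ref{level}, there is a countable level $\xi$ for all the Borel sets
\begin{equation}\label{sets}
\{y:\ e_\sigma\neq e_\tau\}\qquad\text{and}\qquad\{y:\ \neg R_{x(y)}(e_\sigma,e_\tau)\},
\end{equation}
where $e\in I$ and $\sigma,\tau\in S$. Take $M$ and $\alpha$ from Lemma \ref{model}.

\textbf{Step I: Equivalent conditions that force different ranks.} For generic $h$, the criterion is cofinal at $x$ and $\omega_1^x=\alpha$. So for unboundedly many $\beta<\alpha$ there are a name $e$ and a condition $p$ such that $p$ forces $e$ to be natural of rank $\beta$. In case (b), by extending $p$, we may also require that it force a value for the height of $e$.

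This property of $(\beta,e,p)$ is definable in $M$. In $M$ there are only countably many names and countably many $\sim_\xi$-classes, while $\alpha=\omega_1^M$. Hence there are a single name $e$, an unbounded set $B\subseteq\alpha$ and conditions $p_\beta$ for $\beta\in B$ such that:
\begin{itemize}
\item $p_\beta\sim_\xi p_\gamma$ for all $\beta,\gamma\in B$;
\item $p_\beta$ forces that $e$ is natural of rank $\beta$;
\item in case (b), $p_\beta$ forces a value for the height of $e$.
\end{itemize}
The conditions $p_\beta$ have the same domain, and hence a common support $K$.

\textbf{Step II: Comparing two copies.} Let $\sigma,\tau\in S$ satisfy $\sigma[K]\cap\tau[K]=\emptyset$. For $\beta,\gamma\in B$, consider the condition
$$r_{\beta,\gamma}=\sigma p_\beta\cup\tau p_\gamma.$$
By Lemma \ref{transfer}, it forces that $e_\sigma$ and $e_\tau$ are natural, with ranks $\beta$ and $\gamma$. All the conditions $r_{\beta,\gamma}$ are $\sim_\xi$-equivalent. So if one of them forces $y_h$ into a set from (\ref{sets}), then all of them do.

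When $\beta\neq\gamma$, the condition $r_{\beta,\gamma}$ forces $e_\sigma\neq e_\tau$. In case (a), it forces $\neg R_x(e_\sigma,e_\tau)$ when $\beta>\gamma$. In case (b), the condition $r_{\beta,\beta}$ forces that $e_\sigma$ and $e_\tau$ have the same height, so it forces $\neg R_x(e_\sigma,e_\tau)$. In both cases we conclude that
\begin{equation}\label{key}
\sigma p_\beta\cup\tau p_\gamma\ \Vdash\ e_\sigma\neq e_\tau\ \wedge\ \neg R_x(e_\sigma,e_\tau)\qquad\text{for all }\beta,\gamma\in B.
\end{equation}

\textbf{Step III: Assembling the antichain.} Let $\beta_0,\beta_1,\ldots$ list $B$, with each element listed infinitely often. Take $h$ generic enough to satisfy Lemma \ref{generic}, Lemma \ref{model}(2) and the countably many forcing statements above. Choose $\sigma_k$ such that the conditions $\sigma_kp_{\beta_k}$ are contained in $h$ and have pairwise disjoint supports. Then $e_{\sigma_k}$ is natural at $x=x(y_h)$ and has rank $\beta_k$. By (\ref{key}), these names are distinct and form an $R_x$-antichain. Finally, $x\geq_Tz$ and $B$ is cofinal in $\alpha=\omega_1^x$.
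\end{proof}

\section{Natural well-orderings, natural theories and hierarchies}\label{applications}

We now apply Theorem \ref{main}. Each application amounts to a choice of the comparison $R$.

\subsection{Well-orderings}

\begin{proof}[Proof of Theorem \ref{intro-orders}]
Let $z$ compute the bases of the given cone and of a cone on which $N$ is cofinal. Let $R_x(d,e)$ say that $L^x_d$ has an $x^{(\zeta)}$-recursive embedding into $L^x_e$. This relation is Borel and satisfies (a). Apply Theorem \ref{main} and take the members of $A$ of one rank.
\end{proof}

Under determinacy, this implies that a criterion with unique notations stops at a fixed ordinal, however strong the oracle becomes.

\begin{corollary}\label{horizon}
Assume that all universally Baire sets are determined. Let $N$ be a universally Baire criterion given by classes of well-orderings that depend only on the Turing degree of $x$. Suppose that, on a cone, any two natural well-orderings of the same type embed into one another $x^{(\zeta)}$-recursively. Then there is a countable $\lambda$ such that, on a cone, every natural well-ordering has type less than $\lambda$.
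\end{corollary}

\begin{proof}
Let $A_j$ be the set of $x$ from which the $j$th program computes a well-ordering longer than all those natural at $x$. These sets are universally Baire. By Theorem \ref{intro-orders}, their union meets every cone. A countable intersection of cones contains a cone, so some $A_j$ meets every cone.

By a theorem of Martin (see \cite{mss}), determinacy now gives a pointed perfect tree all of whose branches lie in $A_j$. The well-orderings that the $j$th program computes from these branches form a $\mathbf\Sigma^1_1$ set, so their types have a countable bound $\lambda$. Every degree above the tree contains one of its branches.
\end{proof}

\subsection{Theories}

\begin{proof}[Proof of Theorem \ref{intro-theories}]
Suppose that $N$ is cofinal and satisfies (1) on the cone above $z$. Let $R_x(d,e)$ say that $e<_{\Con}d$ fails at $x$. By (1), $R$ satisfies (a). For distinct $d$ and $e$ in the resulting antichain we have both $e<_{\Con}d$ and $d<_{\Con}e$, which is impossible.

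Suppose instead that (2) holds on that cone. Then $<_{\Con}$ satisfies (b). Since $\leq_{\Con}$ is linear on $N_x$, the theories in the resulting antichain are equiconsistent. But their proof-theoretic ordinals are cofinal in $\omega_1^x$, which contradicts (2).
\end{proof}

\begin{remark}
The second clause of (2) can be weakened to say that the ordinals in each equiconsistency class of natural theories are bounded below $\omega_1^x$. Also, the proof uses only that $\leq_{\Con}$ is an invariant Borel preorder. So the theorem holds equally for interpretability, and for inclusion of $\Pi^0_n$ or $\Pi^1_n$ theorems.
\end{remark}

Call a $\Sigma^1_1$ sentence $\psi(C)$ \emph{Borel} if the set of reals satisfying $\psi$ is Borel. This covers all arithmetical sentences, and the $\Sigma^1_1$ forms of arithmetical statements about any fixed recursive iterate of the jump of $C$. Write $T\sqsubseteq_xU$ if every $\Pi^1_1$ theorem of $T$ follows from $U$ together with the Borel $\Sigma^1_1$ sentences that are true of $x$. If the word ``Borel'' is omitted, this is the relativized form of the ordering that Walsh \cite{characterizations} proved to be a pre-well-ordering.

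\begin{corollary}\label{oracle}
Let $N$ be as in Theorem \ref{intro-theories}. Then every cone contains an $x$ at which infinitely many natural theories have the same proof-theoretic ordinal and are pairwise $\sqsubseteq_x$-incomparable.
\end{corollary}

\begin{proof}
There are only countably many sentences, so $\sqsubseteq$ is Borel. By a theorem of Kreisel, adding true $\Sigma^1_1$ sentences to a $\Pi^1_1$-sound extension of $\ACA$ does not change its proof-theoretic ordinal; see \cite[\S5.2]{pw} for a proof with set parameters. So $\sqsubseteq$ satisfies (a).
\end{proof}

The corollary applies in particular when the natural theories are iterates of $\Pi^1_1$ reflection along selected presentations of the ordinals.

\subsection{Hierarchies}

Fix a countable ordinal $\zeta$. A \emph{hierarchy below the $\zeta$th jump} assigns to each $x$ classes of functions $\mathcal F^x_\beta$, for $\beta<\omega_1^x$, with two properties. The classes are weakly increasing in $\beta$, and each of them has a uniformly $x^{(\zeta)}$-recursive enumeration. We do not ask for uniformity in $\beta$. Subrecursive hierarchies in which each level consists of the functions elementary in $x$ and one $x$-recursive function have this form, with $\zeta=0$.

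The hierarchy is \emph{invariant} if finite changes to $x$ do not change the classes. Call $\langle j,k\rangle$ \emph{correct at $x$} if the $j$th program computes from $x$ a well-ordering of some type $\beta$, and the $k$th program enumerates $\mathcal F^x_\beta$ from $x^{(\zeta)}$. The hierarchy is \emph{universally Baire} if correctness is.

\begin{corollary}\label{collapse}
For every invariant universally Baire hierarchy below the $\zeta$th jump, every cone contains an $x$ at which the sequence $\langle\mathcal F^x_\beta:\beta<\omega_1^x\rangle$ is eventually constant.
\end{corollary}

\begin{proof}
Let $L^x_{\langle j,k\rangle}$ be the relation computed from $x$ by the $j$th program. Call $(i,t)$ natural at $x$ if $i$ is correct at $x\sd t$. This criterion is invariant, universally Baire and cofinal at every $x$. Each name $(\langle j,k\rangle,t)$ also determines a class of functions, namely the one that the $k$th program enumerates from $(x\sd t)^{(\zeta)}$.

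Let $R_x(d,e)$ say that the class determined by $d$ is properly contained in the class determined by $e$. This comparison is invariant. For natural names it implies $|d|_x<|e|_x$, so it satisfies (b). The classes are linearly ordered by inclusion, so all members of the resulting antichain determine the same class. Thus the hierarchy is constant on a cofinal set of levels, and hence eventually constant.
\end{proof}

The bound $\zeta$ cannot be dropped. By Spector's uniqueness theorem \cite{spector}, the hyperarithmetical hierarchy is invariant, and it does not collapse.

\section{Ordinals with an invariant notation}\label{threshold}

When natural presentations are unique up to isomorphism, we can compare their individual elements. This gives a sharp bound and removes the need for the model $M$. In the following theorem, $x^{(\zeta)}$ is formed along a $z$-recursive presentation of $\zeta$. The criterion may be defined from arbitrary parameters.

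\begin{theorem}\label{exact}
Let $z$ be a real, let $\zeta<\omega_1^z$, and let $\beta$ be a countable ordinal. Let $N$ be an invariant Baire measurable criterion for well-orderings. Suppose that at every $x\geq_Tz$ with $\beta<\omega_1^x$ there is a natural well-ordering of type $\beta$, and that any two such are $x^{(\zeta)}$-recursively isomorphic. Then $\beta<\omega_1^z$.
\end{theorem}

\begin{proof}
Let $E(e,\sigma,\tau,m,n)$ be the set of $y$ such that, for $x=x(y)$, some $x^{(\zeta)}$-recursive isomorphism from $L^x_{e_\sigma}$ onto $L^x_{e_\tau}$ sends $m$ strictly below $n$. These sets are uniformly $\Delta^1_1(z)$. By Lemma \ref{level}, they have a common level $\xi<\omega_1^z$. Put $\alpha_0=\omega(\xi+1)$, and take a countable $\alpha>\max(\alpha_0,\beta)$.

For generic $h\in X_\alpha$ we have $\beta<\omega_1^x$. Since $N$ is Baire measurable, there are a name $e$ and a condition $p\in\PP_\alpha$ forcing that $e$ is natural of rank $\beta$. Let $p_0\in\PP_{\alpha_0}$ be the result of changing the tags of $p$ that are at least $\alpha_0$ to $\infty$. Then $p\sim_{\xi+1}p_0$. By Lemma \ref{retag}, every extension of either condition is $\sim_\xi$-equivalent to an extension of the other.

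We define a relation on the pairs $(q,m)$, where $m\in\omega$ and $q\supseteq p_0$ is in $\PP_{\alpha_0}$. Put $(q,m)\lhd(r,n)$ if
$$\sigma q\cup\tau r\ \Vdash\ y_h\in E(e,\sigma,\tau,m,n)$$
in $X_{\alpha_0}$ whenever $\sigma q$ and $\tau r$ have disjoint supports. Code $\PP_{\alpha_0}$ using a $z$-recursive presentation of $\alpha_0$. The rules for forcing then define $\lhd$ by effective transfinite recursion on Borel codes, so $\lhd$ is $\Delta^1_1(z)$. A well-founded $\Delta^1_1(z)$ relation has rank below $\omega_1^z$. It therefore suffices to prove the following two claims.

\textbf{The relation $\lhd$ is well-founded.} Suppose that $(q_{k+1},m_{k+1})\lhd(q_k,m_k)$ for all $k$. Choose $q'_k\supseteq p$ in $\PP_\alpha$ with $q'_k\sim_\xi q_k$. A generic $h\in X_\alpha$ contains conditions $\sigma_kq'_k$ with pairwise disjoint supports. By Lemma \ref{transfer}, each $e_{\sigma_k}$ names a well-ordering. By the choice of $\xi$, for every $k$ we have
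$$y_h\in E(e,\sigma_{k+1},\sigma_k,m_{k+1},m_k).$$
So the positions of the elements $m_k$ in their respective well-orderings form a descending sequence of ordinals, which is impossible.

\textbf{The rank of $\lhd$ is at least $\beta$.} For $\gamma<\beta$, choose $n_\gamma\in\omega$ and $q_\gamma\supseteq p$ in $\PP_\alpha$ such that $q_\gamma$ forces $n_\gamma$ to have position $\gamma$ in $L^x_e$. Choose $r_\gamma\supseteq p_0$ in $\PP_{\alpha_0}$ with $r_\gamma\sim_\xi q_\gamma$.

Let $\gamma<\delta<\beta$, and suppose that $\sigma q_\gamma$ and $\tau q_\delta$ have disjoint supports. Their union forces that $e_\sigma$ and $e_\tau$ are natural of rank $\beta$, and that $n_\gamma$ and $n_\delta$ have positions $\gamma$ and $\delta$ in the orderings named. By the uniqueness hypothesis, it forces $y_h\in E(e,\sigma,\tau,n_\gamma,n_\delta)$. By the choice of $\xi$, so does $\sigma r_\gamma\cup\tau r_\delta$. Hence $(r_\gamma,n_\gamma)\lhd(r_\delta,n_\delta)$, and these pairs form an increasing sequence of length $\beta$.
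\end{proof}

\begin{proof}[Proof of Theorem \ref{intro-threshold}]
If (1) holds, apply Theorem \ref{exact} with $z=\emptyset$ and $\zeta=\omega$. If (2) holds, select one fixed recursive presentation of $\beta$ at every oracle.
\end{proof}

\begin{corollary}
If $\mathsf{ZFC}$ is consistent, then it is consistent with the following statement. No invariant criterion definable from reals and ordinals provides, on a cone, a presentation of each $x$-recursive ordinal that is unique up to $x$-arithmetical isomorphism.
\end{corollary}

\begin{proof}
Shelah \cite{shelah} proved it consistent, relative to $\mathsf{ZFC}$, that every set of reals definable from reals and ordinals has the Baire property. In that case every such criterion is Baire measurable. Apply Theorem \ref{exact} to the base $z$ of the cone, with $\zeta=\omega$ and $\beta=\omega_1^z$.
\end{proof}

\section{The role of the hypotheses}\label{hypotheses}

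We close by checking that the hypotheses are needed, and by asking what survives without an oracle.

\subsection{Counterexamples}

By Harrison \cite{harrison}, there is a linear ordering $H^x$, uniformly recursive in $x$, whose largest well-ordered initial segment has type $\omega_1^x$. Let $\mathcal H_x$ consist of those initial segments of $H^x$ that are well-ordered and determined by an element. It contains exactly one presentation of each $x$-recursive ordinal.

\begin{itemize}
\item \emph{Invariance.} The criterion $x\mapsto\mathcal H_x$ is $\Pi^1_1$ and cofinal everywhere, and its notations are unique.
\item \emph{Definability.} Choose a representative $x^*$ from the Turing degree of each $x$. Then $x\mapsto\mathcal H_{x^*}$ is invariant as well. If $V=L$, this can be done in a $\Sigma^1_2$ way. So $\mathsf{ZFC}$ alone cannot prove Theorem \ref{intro-orders} for all $\Sigma^1_2$ criteria.
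\item \emph{The cone.} The constant criterion $x\mapsto\mathcal H_\emptyset$ is invariant and $\Pi^1_1$. It is cofinal at every $x$ with $\omega_1^x=\omega_1^{CK}$.
\item \emph{Borel comparisons.} The class of all $x$-recursive well-orderings is invariant, $\Pi^1_1$ and cofinal. It is pre-well-ordered by embeddability, which is $\Sigma^1_1$.
\end{itemize}

\subsection{The empty oracle}

Although $\mathcal H_\emptyset$ is cofinal among the recursive well-orderings, there is no effective way to find a member of it above a given one. The next proposition shows that this defect is unavoidable. Its proof is a standard kind of argument with the double recursion theorem.

\begin{proposition}\label{effective}
Let $L_0,L_1,\ldots$ be uniformly recursive linear orderings. Let $c$ be a hyperarithmetical function such that, whenever $a$ is an index of a recursive well-ordering $\prec_a$, the ordering $L_{c(a)}$ is a well-ordering at least as long. Let $R\subseteq\omega^2$ be hyperarithmetical. Then there are indices $a$ and $b$ of recursive well-orderings such that one of the following holds.
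\begin{enumerate}
\item $R(c(a),c(b))$ holds and $L_{c(a)}$ is strictly longer than $L_{c(b)}$.
\item $R(c(a),c(b))$ fails and $L_{c(a)}$ is strictly shorter than $L_{c(b)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the recursive operation $\mathsf{disj}$ on linear orderings from \cite[\S5.1]{pw}. The ordering $\mathsf{disj}(L,W)$ is well-founded if and only if $L$ or $W$ is. If $W$ is ill-founded, then $L$ embeds into $\mathsf{disj}(L,W)$.

Every $\Sigma^1_1$ predicate is uniformly equivalent to the ill-foundedness of a recursive linear ordering. So the double recursion theorem gives indices $a$ and $b$ with
$${\prec_a}=\sum_{m<\omega}\mathsf{disj}(L_m+1,W_m)\qquad\text{and}\qquad{\prec_b}=\sum_{m<\omega}\mathsf{disj}(L_m+1,W'_m).$$
Here $W_m$ is ill-founded exactly when $R(c(a),c(b))$ holds and $m=c(b)$. Similarly, $W'_m$ is ill-founded exactly when $R(c(a),c(b))$ fails and $m=c(a)$.

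Suppose that $R(c(a),c(b))$ holds. Then every $W'_m$ is well-founded. Hence so is $\prec_b$, and so is $L_{c(b)}$. It follows that $\prec_a$ is a well-ordering into which $L_{c(b)}+1$ embeds, and this gives (1). If $R(c(a),c(b))$ fails, the symmetric argument gives (2).
\end{proof}

For example, let $L_i$ be the ordering $L_i^\emptyset$ of \S\ref{theories}, cut off as soon as it fails to be linear, and let $R$ be $<_{\Con}$. Then no hyperarithmetical procedure can assign to each recursive well-ordering a $\Pi^1_1$-sound theory whose ordinal is at least its type, in such a way that larger ordinals always mean greater consistency strength among the theories assigned.

\end{document}
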